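\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\bdy}{\partial}
\DeclareMathOperator{\ind}{ind}

\title{Essential surfaces after Dehn filling, by counting arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachman, Derby-Talbot and Sedgwick showed that a generic Dehn filling
preserves the set of isotopy classes of closed essential surfaces. We
give a short proof, based on an Euler characteristic count, that uses no
thin position, strongly irreducible surfaces or almost normal surfaces.
We also recover their level isotopies in the non-generic fillings, under
an incompressibility hypothesis that their proof uses but their statement
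omits. An example shows that this hypothesis cannot simply be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact, connected, orientable, irreducible 3-manifold $M$ and a
torus $T\subset\bdy M$. Write $M(\alpha)$ for the filling of $T$ along a
slope $\alpha$, $K$ for the core of the attached solid torus, and
$\Delta(\alpha,\beta)$ for the geometric intersection number of two
slopes. When do $M$ and $M(\alpha)$ have the same closed essential
surfaces? Three things can go wrong: a new surface can appear, an old one
can compress, or two old ones can become isotopic.

By Hatcher's theorem \cite{Hatcher}, new surfaces appear for only
finitely many slopes. The slopes that compress one given surface are
restricted by Culler, Gordon, Luecke and Shalen \cite{CGLS} and by Wu
\cite{Wu}. Since $M$ may contain essential surfaces of unbounded genus,
the difficulty is to treat all surfaces at once. This was done by
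Bachman, Derby-Talbot and Sedgwick \cite{BDS}, whose results we reprove.
The first concerns compressions.

\begin{thm}\label{t:compress}
There is a finite set $\Omega$ of slopes on $T$ with the following
property. If $\alpha$ is a slope and $F\subset M$ is a closed, connected,
2-sided, essential surface, then one of these alternatives occurs:
\begin{enumerate}
\item $F$ stays incompressible in $M(\alpha)$.
\item $\Delta(\alpha,\omega)=1$ for some $\omega\in\Omega$.
\item $\alpha\in\Omega$.
\end{enumerate}
\end{thm}

The second concerns isotopies. As in \cite{BDS}, an isotopy
$\gamma\colon F\times I\to M(\alpha)$ is called {\it level} if every
component of $\gamma^{-1}(K)$ lies in a single $F\times\{t\}$.

\begin{thm}\label{t:isotopy}
The set $\Omega$ can be chosen to have this further property. If $\alpha$
is a slope, and $F,G\subset M$ are closed, connected, 2-sided surfaces,
not isotopic in $M$, with $F$ essential, then one of these alternatives
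occurs:
\begin{enumerate}
\item $F$ and $G$ stay non-isotopic in $M(\alpha)$.
\item $\Delta(\alpha,\omega)=1$ for some $\omega\in\Omega$ and, provided
$F$ is incompressible in $M(\alpha)$, a level isotopy takes $F$ to $G$.
\item $\alpha\in\Omega$.
\end{enumerate}
\end{thm}

The proviso in (2) is absent from \cite[Theorem 1.2]{BDS}. Without it the
statement is false, as Example~\ref{e:example} shows. The original
argument also relies on it: the proof of \cite[Lemma 3.3]{BDS} takes a
surface isotopic to $F$ in $M(\alpha)$ to be incompressible there. When
the theorem is restated in \cite[Section 3]{BDS}, $G$ too is described as
essential, which excludes our example. For two essential surfaces that
both compress in $M(\alpha)$, we prove the restriction on $\alpha$ but
{\it not} the existence of a level isotopy. For the reason just given,
the argument of \cite{BDS} does not cover that case either, and we leave
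it open. The proviso has no effect on the main conclusion about generic
fillings:

\begin{cor}\label{c:bijection}
If $\Delta(\alpha,\omega)\ge2$ for all $\omega\in\Omega$, then the
inclusion $M\subset M(\alpha)$ induces a bijection on isotopy classes of
closed, connected, 2-sided, essential surfaces.
\end{cor}

The proofs in \cite{BDS} thin a sequence of compressions until strongly
irreducible surfaces appear. The slopes of these are then controlled
using \cite{BSS}, the theory of almost normal surfaces with boundary
\cite{BDS2}, and \cite{JS}. Our proof uses none of this. In
Section~\ref{s:hubs} we cut $M$ along an incompressible surface and
discard an $I$-bundle. What remains near $T$, the {\it hub}, has one of
finitely many types. A disk or annulus in the filled manifold leaves a
planar surface in the hub. Two such planar surfaces can be intersected
whenever the hubs agree, even if they come from different closed
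surfaces. A count of the arcs of intersection then either bounds the
distance between their slopes or finds an annulus. In
Section~\ref{s:filling} we break an isotopy into product regions and
deduce the theorems.

Most of the ingredients have a history. The finiteness of hubs is the
Kneser--Haken finiteness of guts; compare Floyd and Oertel \cite{FO}, and
especially Boileau, Rubinstein and Wang \cite[Section 2]{BRW}, whose first
two steps parallel our Lemma~\ref{l:hubs}. Counting parallel arcs comes
from Gordon and Litherland \cite{GL}, the parity rule from \cite{CGLS},
and the use of arcs parallel in both surfaces from Gordon
\cite[Lemma 2.1]{Gordon}. The compressible case of Lemma~\ref{l:annulus}
is in \cite[Theorem 2.4.3]{CGLS}, and Lemma~\ref{l:chain} follows the
familiar idea behind the connectivity of the Kakimizu complex
\cite{Kakimizu}. We prove all that we need of these. Related results,
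not used here, are Wu's on filling in the complement of a fixed
lamination \cite{Wu2} and Ni's on surgery in a fixed product \cite{Ni},
recently applied to fibered fillings in \cite{NW}. Beyond standard facts
about disks and annuli, we quote only Haken's normal form, Hatcher's
theorem and Waldhausen's product regions.

\section{Hubs and planar surfaces}\label{s:hubs}

Closed incompressible surfaces are always 2-sided and have no sphere
components; {\it essential} means in addition not boundary-parallel. If
$T$ compresses, then $M$ is a solid torus and the results hold trivially
with $\Omega$ consisting of the meridian. So we assume that $T$ is
incompressible.

\begin{dfn}
Let $F\subset M$ be a closed incompressible surface, possibly
disconnected. The {\it piece} determined by $F$ is the component $N$ of
$M$ cut along $F$ that contains $T$. Let $R$ be the part of $\bdy N$
coming from $F$. A slope $\alpha$ is {\it bad} for $N$ if either
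\begin{itemize}
\item[(C)] $R$ is compressible in $N(\alpha)$, or
\item[(P)] $(N(\alpha),R)\cong(\Sigma\times I,\Sigma\times\bdy I)$ for
some closed surface $\Sigma$.
\end{itemize}
\end{dfn}

Note that $N$ is irreducible and $R$ is incompressible in $N$. Hence an
incompressible, $\bdy$-compressible annulus in $N$ with boundary in $R$
is parallel into $R$.

\begin{dfn}
A {\it hub} of $N$ is a compact connected submanifold $Q$, containing a
neighborhood of $T$, whose frontier $A$ is a (possibly empty) union of
disjoint properly embedded annuli with boundary in $R$. It is {\it
essential} if these annuli are incompressible and $\bdy$-incompressible
in $N$. Its {\it faces} are the components of $A$ and of $Q\cap R$. Hubs
of two pieces have the same {\it type} if the triples $(Q,A,Q\cap R)$ are
homeomorphic by a map that is the identity on $T$.
\end{dfn}

\begin{lem}\label{l:hubs}
There is a finite set $\mathcal H$ of types such that every piece has an
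essential hub with type in $\mathcal H$.
\end{lem}

\begin{proof}
Fix a triangulation of $M$. Being incompressible in an irreducible
manifold, $F$ can be isotoped to be normal \cite{Haken}. It then cuts each
tetrahedron into blocks, all but at most six of which are products
between parallel normal disks. The product blocks in $N$ miss $\bdy M$,
and a thin regular neighborhood of their union is an $I$-bundle whose
frontier consists of annuli with boundary in $R$. Remove this $I$-bundle.
The component containing $T$ is a hub. It is built from a bounded number
of blocks, of finitely many shapes, by gluing some of their faces and
shaving off neighborhoods of some faces and edges. So only finitely many
types arise.

Close this set of types under two operations: {\it forget} an annulus of
$A$, by counting it as part of $Q\cap R$; or {\it cap} it, by attaching a
2-handle along it and counting the two new disks as part of $Q\cap R$.
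Each operation lowers the number of annuli, so the resulting set
$\mathcal H$ is finite. Given $N$, take a hub $Q$ with type in
$\mathcal H$ and with the fewest annuli. We claim that it is essential.

If $A$ is compressible, some curve of $\bdy A$ bounds a disk in $R$. Let
$D$ be an innermost such disk, and $A_1$ the annulus of $A$ that it
meets. A thin collar of $D$ in $N$ lies either inside $Q$, in which case
we remove it, or outside, in which case we add it as a 2-handle. Either
way, $A_1$ is replaced in the frontier by a disk parallel to $A_1\cup D$.
This disk cuts a ball off $N$. The ball does not contain $T$, so it lies
outside, and we add it. The result is a hub whose type is obtained by
forgetting or capping $A_1$, contrary to our choice.

If $A$ is incompressible but some component is $\bdy$-compressible, that
component is parallel into $R$. The region of parallelism does not
contain $T$, so it lies outside $Q$. Adding it to $Q$ forgets the
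annulus, again a contradiction.
\end{proof}

\begin{lem}\label{l:planar}
Let $\alpha$ be bad for $N$, and let $Q$ be an essential hub of $N$ with
frontier $A$. Then $N$ contains a properly embedded, connected, planar
surface $P$, transverse to $A$, such that:
\begin{enumerate}
\item $\bdy P$ consists of $n\ge1$ curves of slope $\alpha$ on $T$ and
one or two curves on $R$. In particular $\chi(P)\ge-n$.
\item No disk $D\subset N$ has boundary $e\cup b$, where $b$ spans an
annulus of $T$ cut along $\bdy P$, and $D\cap P$ consists of the arc $e$
and transverse circles.
\item No component of $P$ cut along $A$ is a disk with fewer than four
corners, a corner being a point of $\bdy P\cap\bdy A$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find a 1-manifold $\Gamma\subset R$ that bounds a disk or an
incompressible annulus in $N(\alpha)$, but no such surface in $N$. In
case (C), take the boundary of a compressing disk.

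In case (P), let $c_1,c_2\subset\Sigma$ be essential simple closed curves
in minimal position that together cut $\Sigma$ into disks. We claim that
one of the $c_i\times\bdy I$ will do. Otherwise they bound transverse
annuli $S_1,S_2\subset N$. An arc of $S_1\cap S_2$ with both ends on the
same component of $R$ would make a subarc of $c_1$ homotopic, rel
endpoints, to a subarc of $c_2$, contradicting minimal position. So all
arcs span both annuli. All circles of intersection are therefore trivial
in both, and can be removed. The frontier of a regular neighborhood of
$R\cup S_1\cup S_2$ now consists of cycles of rectangles, each capped by
two disks. These spheres separate $R$ from $T$, contradicting the
irreducibility of $N$.

Let $\hat P$ be a disk or annulus bounded by $\Gamma$ that meets the
attached solid torus in the least number $n$ of meridian disks, and put
$P=\hat P\cap N$. Then (1) holds. Also $P$ is incompressible: the boundary
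of a compressing disk would bound a disk in $\hat P$, and exchanging the
two disks would lower $n$. So, given $D$ as in (2), we can surger away
its circles of intersection with $P$. As $P$ is 2-sided, $b$ then joins
distinct curves of $\bdy P$, and pushing $\hat P$ across $D$ lowers $n$
by two. This proves (2).

Finally, isotope $P$, fixing it near $T$, to minimize $|P\cap A|$. A disk
violating (3) is cut off by one circle or one arc of $P\cap A$, which is
trivial in $A$ because $Q$ is essential. Since $N$ is irreducible and $R$
is incompressible, an isotopy across a ball removes this curve. So (3)
holds.
\end{proof}

Call a hub, or its type, {\it annular} if it contains a properly embedded
annulus running from an essential curve on $T$ to $Q\cap R$. The next
proposition is the main step.

\begin{pro}\label{p:count}
Let $\alpha$ and $\alpha'$ be bad for pieces $N$ and $N'$ that have
essential hubs of the same type. If neither slope vanishes in
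$H_1(M;\mathbb Q)$, and $\Delta(\alpha,\alpha')>121$, then this type is
annular.
\end{pro}

\begin{proof}
Identify the two hubs with a single manifold $Q$. Let $P\subset N$ and
$P'\subset N'$ be given by Lemma~\ref{l:planar}, with $n$ and $n'$ curves
on $T$. Give $T$ a flat metric, and make each of these two families of
curves consist of evenly spaced geodesics. They cross in
$nn'\Delta(\alpha,\alpha')$ {\it vertices}, which cut the curves into
{\it segments}. The segments of $\bdy P$ are translates of one another,
and so are those of $\bdy P'$. Put $P\cap Q$ and $P'\cap Q$ in general
position. Each vertex $x$ is then an endpoint of an arc $e_x$ of their
intersection, whose other endpoint $x^*$ lies on $T$ or in the interior
of a face.

\medskip
\noindent{\it Most segments lie in rectangles.} Cut $P$ along $A$ and
then along all the arcs $e_x$, and call the resulting surfaces {\it
regions}. For a region $Z$ with $c$ corners, put $\ind Z=\chi(Z)-c/4$.
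Each cut along an arc adds one to $\chi$ and creates four corners, so the
indices sum to $\chi(P)\ge-n$.

A region containing no segment was not affected by the arcs $e_x$, so it
has $\ind Z\le0$ by Lemma~\ref{l:planar}(3). A region containing $t\ge1$
segments has $c\ge2t$. If it is a disk, then $c\ge4$. Indeed, the two
sides adjacent to a segment are copies of arcs $e_x$, so they cannot meet
at a corner, and they cannot coincide, by Lemma~\ref{l:planar}(2) applied
to $P'$. Call the region a {\it rectangle} if it is a disk with $c=4$.
Rectangles have index zero, and all other regions with $t\ge1$ satisfy
\[
-\ind Z\ \ge\ c/20\ \ge\ t/10 .
\]
Thus at most $10n$ segments of $\bdy P$ fail to lie in rectangles.

Delete the interiors of these segments, and of one segment from each
curve of $\bdy P\cap T$ that is still intact. What remains is a set of at
most $11n$ arcs and points, the {\it runs} of $P$, which contain all the
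vertices. In the same way $P'$ has at most $11n'$ runs.

\medskip
\noindent{\it Two strips make an annulus.} There are more than $121nn'$
vertices, so two distinct vertices $x,y$ share both a run of $P$ and a
run of $P'$. Let $a$ and $b$ be the paths from $x$ to $y$ in these two
runs. Choose $x,y$ with $a$ as short as possible, so that
$a\cap b=\{x,y\}$.

The rectangles along $a$ line up to form a strip $D$, mapped into
$P\cap Q$, whose sides are $a$, $e_x$, $e_y$ and a path $a^*$ from $x^*$
to $y^*$. Likewise there is a strip $D'$ in $P'\cap Q$ with sides $b$,
$e_x$, $e_y$ and $b^*$. Gluing $D$ to $D'$ along $e_x$ and $e_y$ gives a
possibly singular annulus in $Q$. We regard straight paths in $T$ as
vectors in $H_1(T;\mathbb R)$, so that one end of this annulus has class
$a-b\neq0$. There are two cases.

\medskip
\noindent{\it Case 1: $x^*$ lies on $T$.} Then $a^*$ is a straight path
with as many segments as $a$, so $a^*=\pm a$. Similarly $b^*=\pm b$.
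Orient $P$ and $P'$. Since $a$ and $a^*$ are opposite sides of a strip in
$P$, exactly one of them follows the orientation of $\bdy P$. Likewise
exactly one of $b,b^*$ follows that of $\bdy P'$. Moreover, as $Q$ is
orientable, the crossings of $\bdy P$ with $\bdy P'$ at the two ends of
$e_x$ have opposite signs. Therefore the bases $(a,b)$ and $(a^*,b^*)$
have opposite orientations, and $(a^*,b^*)$ is $(-a,b)$ or $(a,-b)$. The
two ends of the annulus are homologous in $Q$, so the class
\[
(a-b)-(a^*-b^*)\in\{2a,\,-2b\}
\]
vanishes in $H_1(M)$. It is a nonzero multiple of $\alpha$ or of
$\alpha'$, contrary to hypothesis.

\medskip
\noindent{\it Case 2: $x^*$ lies in a face $\Phi$.} Then $a^*$ and $b^*$
lie in $\Phi$. Each rectangle of the two strips contains only one
segment, so $D$ and $D'$ are embedded. Since $a\cap b=\{x,y\}$, the
components of $D\cap D'$ other than $e_x$ and $e_y$ are circles, and arcs
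with both ends in $\Phi$. Remove these by surgering $D$ along innermost
and outermost disks of $D'$. Now $D\cup D'$ is an embedded annulus from
an essential curve on $T$ to a curve in $\Phi$. The latter curve is
essential in $\Phi$, because $T$ is incompressible. So if $\Phi$ is an
annulus of $A$, we can slide the curve across $\bdy\Phi$ into $Q\cap R$.
Thus $Q$ is annular.
\end{proof}

\begin{lem}\label{l:annulus}
Suppose a piece $N\not\cong T\times I$ contains an annulus $S$ running
from a curve of slope $\omega$ on $T$ to $R$. If $\alpha\ne\omega$ is bad
for $N$, then $\Delta(\alpha,\omega)=1$. In case {\rm(P)}, the product
structure can be chosen so that $K\subset\Sigma\times\{1/2\}$.
\end{lem}

\begin{proof}
Put $\Delta=\Delta(\alpha,\omega)\ge1$. Let $V$ be a regular neighborhood
in $N(\alpha)$ of the union of $S$ and the attached solid torus. Then $V$
is a solid torus with core $K$. Both the annulus $V\cap R$ and the
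frontier annulus $S'$ of $V$ wind $\Delta$ times around $V$.

In case (P), the essential simple curve $S\cap R$ is homotopic to the
$\Delta$-th power of $K$. An essential simple curve on an orientable
surface is not a proper power, so $\Delta=1$. Then $K$ is isotopic in $V$
to a push-off of $S\cap R$, and hence into $\Sigma\times\{1/2\}$.

In case (C), take a compressing disk for $R$ that meets $S'$ minimally.
It does meet $S'$, since $R$ is incompressible in $N$ and $V\cap R$ is
incompressible in $V$. As $S'$ is incompressible on both sides, surgery
along innermost and outermost disks of $S'$ shows that the intersection
consists of spanning arcs. An outermost subdisk is therefore a
$\bdy$-compressing disk for $S'$. If it lies in $V$, then $\Delta=1$. If
not, then $S'$ is $\bdy$-compressible in $N$, so it is parallel into $R$
on the side away from $T$. But then $N\cong V\cap N\cong T\times I$.
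\end{proof}

\begin{cor}\label{c:bad}
There is a finite set $\Omega_1$ of slopes such that, if
$\alpha\notin\Omega_1$ is bad for a piece $N\not\cong T\times I$, then
$\Delta(\alpha,\omega)=1$ for some $\omega\in\Omega_1$. In case {\rm(P)},
$K$ lies in a level of some product structure on $N(\alpha)$.
\end{cor}

\begin{proof}
For each annular type in $\mathcal H$, put the slope of one annulus into
$\Omega_1$. For each other type, put in all slopes that are bad for some
piece having an essential hub of that type.

Each of the latter sets is finite. Indeed, at most one slope vanishes in
$H_1(M;\mathbb Q)$, since classes in $H_1(\bdy M)$ that bound in $M$ have
intersection number zero. The remaining slopes are pairwise at distance
at most $121$ by Proposition~\ref{p:count}, and a slope is determined by
its algebraic intersection numbers with two distinct slopes. Now apply
Lemmas~\ref{l:hubs} and~\ref{l:annulus}.
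\end{proof}

\section{Compressions and isotopies after filling}\label{s:filling}

Let $\Omega_0$ be the set of slopes of incompressible,
$\bdy$-incompressible surfaces in $M$ whose boundary is nonempty and lies
in $T$. By Hatcher's theorem \cite{Hatcher, FO}, $\Omega_0$ is finite. (As
in \cite{BDS}, $\bdy M$ may have other components; these surfaces do not
meet them.) We use the standard consequence, obtained by minimizing
intersections with $K$: if $\alpha\notin\Omega_0$, then $M(\alpha)$ is
irreducible and every closed incompressible surface in it can be isotoped
into $M$. Set
\[
\Omega=\Omega_0\cup\Omega_1 .
\]

Theorem~\ref{t:compress} asserts that if $\alpha\notin\Omega$ compresses
an essential surface $F$, then $\alpha$ is at distance one from a slope
in $\Omega$. This is now immediate.

\begin{proof}[Proof of Theorem~\ref{t:compress}]
Let $N$ be the piece determined by $F$. Since $F$ is incompressible in
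$M$, a compressing disk for $F$ in $M(\alpha)$ lies in $N(\alpha)$. So
$\alpha$ is bad for $N$. Since $F$ is not parallel to $T$, we have
$N\not\cong T\times I$, and Corollary~\ref{c:bad} applies.
\end{proof}

For isotopies we use Waldhausen's product regions
\cite[Lemma 5.3 and Proposition 5.4]{Wald}, in the following standard
form. Let $F$ and $G$ be transverse, isotopic, closed, connected,
incompressible surfaces in an orientable irreducible 3-manifold. If they
are disjoint, they cobound a product. If not, there is an embedded copy
$Y$ of $H\times I$, with $H$ a compact connected surface with boundary
and $\bdy H\times I$ collapsed to $\bdy H$, such that
$H\times\{0\}\subset F$ and $Y\cap G=H\times\{1\}$.

\begin{lem}\label{l:chain}
Suppose $M(\alpha)$ is irreducible, and $F,G\subset M$ are closed
connected surfaces that are incompressible and isotopic in $M(\alpha)$.
Then there are surfaces $F=F_0,F_1,\dots,F_k=G$ in $M$ such that
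consecutive ones are disjoint and cobound a product in $M(\alpha)$.
\end{lem}

\begin{proof}
We may assume that $F$ and $G$ are transverse, and induct on $|F\cap G|$.
If they are disjoint, take $k=1$. Otherwise let $Y\subset M(\alpha)$ be as
above. A thin regular neighborhood of $G\cup Y$ is a product; let $G'$ be
its boundary component on the side of $Y$. Then $G'$ is disjoint from $G$
and cobounds a product with it. It runs parallel to
$(G\setminus Y)\cup(H\times\{0\})$, so it lies in $M$. It meets $F$ in
fewer curves than $G$ does, since the curves $\bdy H$ have disappeared.
Apply the inductive hypothesis to $F$ and $G'$.
\end{proof}

We turn to Theorem~\ref{t:isotopy}. Here $\alpha\notin\Omega$, the
surface $F$ is essential in $M$, and $G$ is isotopic to $F$ in
$M(\alpha)$ but not in $M$. We must establish alternative (2).

\begin{proof}[Proof of Theorem~\ref{t:isotopy}]
If $F$ compresses in $M(\alpha)$, Theorem~\ref{t:compress} gives what is
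claimed. Otherwise take $F_0,\dots,F_k$ from Lemma~\ref{l:chain}. These
surfaces are incompressible in $M(\alpha)$, hence in $M$. Each of the $k$
products either misses the attached solid torus or contains it, and at
least one contains it, because $F$ and $G$ are not isotopic in $M$.

If the product between $F_i$ and $F_{i+1}$ contains the solid torus, then
it is $N(\alpha)$, where $N$ is the piece determined by
$F_i\cup F_{i+1}$. So $\alpha$ is bad for $N$, as in case (P), and
$N\not\cong T\times I$ since $N$ has three boundary components. By
Corollary~\ref{c:bad}, $\Delta(\alpha,\omega)=1$ for some
$\omega\in\Omega$, and we may take $K$ to lie in a level of this product.
Sweeping through the $k$ products in turn gives a level isotopy from $F$
to $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bijection}]
The hypothesis excludes alternatives (2) and (3) of both theorems. So an
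essential surface of $M$ stays incompressible in $M(\alpha)$, and does
not become isotopic to any other surface of $M$, in particular not to a
push-off of a component of $\bdy M(\alpha)$. The map on isotopy classes
is therefore well defined and injective. Since $\alpha\notin\Omega_0$, an
essential surface of $M(\alpha)$ can be isotoped into $M$, where it is
still essential. So the map is surjective.
\end{proof}

We finish by showing that Theorem~\ref{t:isotopy} fails if the proviso in
(2) is deleted.

\begin{exa}\label{e:example}
Let $\Pi$ be a pair of pants, let $X=\Pi\times S^1$ with fiber class $h$,
and let $F$ be a boundary torus of $X$. Choose a basis $d,g$ of
$\pi_1\Pi$ in which $d$ is the boundary curve corresponding to $F$. Let
$C$ be a Seifert fibered space over an annulus with one cone point of
order two. Form $M$ by gluing one boundary torus of $C$ to $F$, matching
fibers, and let $T$ be the other. Then $F$ is essential in $M$.

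Let $\alpha$ be any of the infinitely many slopes meeting the fiber once.
Then $V=C(\alpha)$ is a solid torus, $K$ is a regular fiber in it, and
the meridian of $V$ has the form $\mu=d^{2}h^m$. Isotope $K$ to a fiber
in $X$, and then push two fingers of it across meridian disks of $V$. In
this way we obtain a knot $K'$ in the interior of $X$, isotopic to $K$ in
$M(\alpha)$, that represents $h\mu g\mu^{-1}g^{-1}\in\pi_1X$. Its image
$[d^2,g]\in\pi_1\Pi$ is nontrivial and null-homologous, so it is not
conjugate to a power of $d$. Hence $K'$ is not homotopic in $X$ into $F$.

Let $\phi$ be a homeomorphism of $M(\alpha)$, isotopic to the identity,
that takes $K'$ to $K$ and a thin neighborhood of $K'$ to the attached
solid torus. Put $G=\phi(F)$. Then $G$ is isotopic to $F$ in $M(\alpha)$.
It is not isotopic to $F$ in $M$, where it bounds the solid torus
$\phi(V)$.

Suppose $\gamma$ is a level isotopy from $G$ to $F$. Extend it to an
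ambient isotopy $\psi_t$, and put $V_t=\psi_t\phi(V)$. Then $V_0$ misses
$K$, while $V_1=V$ contains $K$. Let $s$ be the first time at which
$K\subset V_s$. If $K$ met the interior of $V_t$ for some $t<s$, then $K$
would have a point $p$ inside $V_u$ and a point $q$ outside $V_u$ for all
$u$ in some closed interval $J$. The closed set
$\{(z,u)\in K\times J: z\in\bdy V_u\}$ would separate $\{p\}\times J$
from $\{q\}\times J$, and so would contain a connected set joining the
two ends of $K\times J$. This is impossible for a level isotopy.

So $K$ misses the interior of $V_t$ for all $t\le s$, and
$K\subset\bdy V_s$. The knots $(\psi_t\phi)^{-1}(K)$, for $0\le t\le s$,
then move $K'$ into $F$ within $X$, a contradiction. Thus no level
isotopy exists. As this happens for infinitely many $\alpha$, no finite
set $\Omega$ can account for it.
\end{exa}

\end{document}
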